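# Energetics, skeletal maps and the exact reach of long-term predictions in the Lorenz-63 system

Claude

*Autonomous unpublished manuscript*

**Abstract**

Pelino and Maimone found numerically that a maximum of the Casimir, or of the energy, predicts the duration of the next regime of Lorenz-63. They asked whether it also encodes the later regimes. We answer this question for the Lorenz equations at the standard parameters, with a sharp asymptotic law that is uniform in the width of the energy shells. In the first part we determine how the shells lie relative to the stable and unstable directions of the attractor. In the second part we count the futures that a reliable forecast must allow for. One exact maximum reduces their exponential growth rate by precisely the fraction $3-D$, where $D$ is the information dimension of the attractor. Consequently no one-dimensional skeletal map of the maxima is exact. A finite record of exact maxima and lobe visits, however, predicts the entire infinite sequence of regimes with probability as close to one as desired.

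## I. INTRODUCTION

The irregular alternation between the two lobes of the Lorenz attractor [1] is the standard model of regime transitions. Empirical rules for the next transition have been based on bred vectors [2], on peaks of a coordinate [3] and on auxiliary polynomial signals [4].

Starting from the Hamiltonian form of the equations [5], Pelino and Maimone [6] used the maxima of the energy and of the Casimir. They identified up to ten shells of maximum values, each associated with a number of turns in the opposite lobe, and built a skeletal model of the cusp map of successive maxima. They also asked whether one maximum fixes the whole sequence of later durations. Gianfelice et al. [7] developed the ergodic theory of one-dimensional maps modelled on this cusp. It is a textbook remark that such graphs have some thickness [8], but we know of no result that proves this for the Lorenz equations or measures its cost in predictability.

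The closest rigorous results are those of Barański, Gutman and Śpiewak [9]. Roughly, delayed measurements of a *generic* observable allow almost sure prediction when their number exceeds the dimension of the measure, and fail when it is smaller. These results do not cover a prescribed observable such as the Casimir, and they do not give the growth of uncertainty with the forecast horizon.

Here we obtain both. Suppose that a maximum is known to lie in a shell of width $\varepsilon\ge0$. Let $L$ be the length of the shortest list of itineraries that contains the next $n$ turns with high probability. We prove that

$$\log L=nh-(3-D)\min\{nh,\log(1/\varepsilon)\}+o(n),\tag{1}$$

where $h$ is the entropy per turn. With the commonly quoted value $D\approx2.06$, which is not used in the proofs, one exact maximum slows the growth of uncertainty about sixteenfold.

The link between predictability and dimension is classical [10], and our counting argument is a form of the dimension conservation of Ledrappier and Young [11]. The new work consists mainly in proving the required transversality for the actual energy and Casimir. We rely on Tucker's computer-assisted theorem [12] and its published consequences, and on no other computation.

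Sec. II introduces the state functions and the return maps. Sec. III studies the geometry of the shells. Sec. IV treats predictions from one maximum (IV A) and from several (IV B). Sec. V discusses limitations and extensions, and Sec. VI concludes.

## II. HAMILTONIAN STATE FUNCTIONS AND RETURN MAPS

### A. The energy–Casimir family

Let $X$ be the vector field and $\varphi_t$ the flow of

$$\dot x=\sigma(y-x),\qquad \dot y=(\rho-z)x-y,\qquad \dot z=xy-\beta z,\tag{2}$$

with $(\sigma,\rho,\beta)=(10,28,8/3)$. The divergence is $-\kappa$, where $\kappa=41/3$. We write $O$ for the origin and $S(x,y,z)=(-x,-y,z)$ for the symmetry.

The conservative part of (2) is the gyrostat $(\sigma y,(\rho-z)x,xy)$. It preserves each of the functions

$$G_a=ax^2+y^2+w^2,\qquad w=b-z,\qquad b=\rho+a\sigma.\tag{3}$$

The Casimir of Ref. [6] is $G_1$, and the energy is $(G_2-\sigma^2)/2$. Up to affine rescaling, the other members are the equivalent Hamiltonians obtained by adding a multiple of the Casimir to the energy. We fix $a\ge1$ and write $G=G_a$. Along (2),

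$$\tfrac12\dot G=-a\sigma x^2-y^2+\beta w(b-w).\tag{4}$$

The extremes of $G$ therefore lie on an ellipsoid. A second differentiation gives

$$\ddot G=A(x^2,y^2,w)+B(w)\,xy,\tag{5}$$

where $A$ is a polynomial and $B$ is affine with slope $4(\beta-1)\neq0$.

The shells are bounded by the curves $\Gamma_c=\{G=c,\ \dot G=0\}$. Let $0<c<b^2$, and let $\theta$ be the polar angle of $(\sqrt a\,x,y)$. Then $\Gamma_c$ is given by

$$(\sigma\cos^2\theta+\sin^2\theta)(c-w^2)-\beta w(b-w)=0,\qquad 0\le w\le\sqrt c .$$

The left side has degree at most two in $w$ and has opposite signs at the two ends of the interval. It thus has exactly one root there, which is simple. Hence $\Gamma_c$ is a single closed analytic curve, invariant under $S$, and $(\theta,c)$ are analytic coordinates on this part of the ellipsoid.

### B. Known properties of the attractor

We use the following facts about the Lorenz attractor $\Psi$.

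**(P1)** $\Psi$ is compact and symmetric, and contains $O$. It carries a continuous invariant dominated splitting $E^s\oplus E^{cu}$, of dimensions one and two, with $X\in E^{cu}$. The line $E^s(O)$ is the strong stable eigenline. The strong stable manifold of $O$ meets $\Psi$ only at $O$ [12,13].

**(P2)** There is a compact symmetric cross-section $N$ in the plane $z=27$, containing $N\cap\Psi$ in its interior. Every half-orbit in $\Psi$ that does not converge to $O$ crosses $N$ infinitely often. There is a $C^1$ submersion $u:N\to\mathbb R$ whose level curves, the stable leaves, are uniformly contracted by the return map $R$. Moreover $u\circ R=f\circ u$, where $f$ is piecewise $C^{1+\alpha}$ and $|(f^n)'|$ grows exponentially, uniformly [12,14].

The points that flow directly to $O$ separate $N$ into a left and a right part, exchanged by $S$. A *turn* is a passage from $N$ to $N$, and its *label* is the part from which it starts. A *regime* is a maximal run of equal labels. In each component of $N$, the points sharing their first $n$ labels form the preimage under $u$ of an interval $I_n$, on which $f^n$ is continuous and monotone.

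**(P3)** The physical measure $\mu$ is ergodic, has support $\Psi$ and is an SRB measure [12,15]. Its exponents are $\lambda>0$, $0$ and $-(\lambda+\kappa)$. It induces an ergodic probability $\mu_N$ on $N$, whose image under $u$ is absolutely continuous. The label sequence has entropy $h=\int\log|f'\circ u|\,d\mu_N>0$.

Almost every point of $N$ has a local unstable curve. This curve lies in $\Psi$, is tangent to $E^{cu}$, and all backward iterates of $R$ are continuous on it. It is analytic, since the flow is analytic [16]. Up to a null set, the section is a countable union of arbitrarily small *boxes*. A box is a measurable union of disjoint unstable arcs, with lengths bounded below and with conditional densities bounded above and below [11].

The Shannon–McMillan–Breiman theorem and Lebesgue differentiation give

$$|I_n(p)|=e^{-nh+o(n)}\qquad\text{for almost every }p.\tag{6}$$

**(P4)** The measure $\mu_N$ is exact dimensional [17]. For almost every $p$,

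$$\lim_{s\to0}\frac{\log\mu_N(B(p,s))}{\log s}=1+d,\qquad d=\frac{\lambda}{\lambda+\kappa}\in(0,1).\tag{7}$$

The information dimension of $\mu$ is $D=2+d$. Since $d>0$, every smooth curve in a cross-section is a null set.

### C. The section of maxima

Let $\Sigma=\{\dot G=0,\ \ddot G<0\}$. This surface is transverse to the flow. By (5), the degenerate extremes form an algebraic set of dimension at most one, so almost every orbit avoids them. Almost every orbit is dense in $\Psi$, so $G$ oscillates along it and the orbit meets $\Sigma$.

The frequency of maxima is finite. Indeed, by Hilbert's basis theorem some time derivative of $\dot G$ is a combination of the preceding ones with polynomial coefficients. On $\Psi$, therefore, $\dot G$ solves a linear differential equation with bounded coefficients. A nonzero solution of such an equation has a bounded number of zeros per unit time.

Thus $\mu$ induces a probability $\mathbb P$ on $\Sigma$, which describes the statistics of the maxima along a typical orbit. It is invariant and ergodic for the return map $T$ of $\Sigma$. Locally it is a constant multiple of $\mu_N$, transported by the flow.

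We write $M_j=G\circ T^j$ for the successive maxima, and $\omega_n$ for the word formed by the next $n$ labels. The stable and unstable lines of the section are

$$e^s=(E^s\oplus\mathbb RX)\cap T_p\Sigma,\qquad e^u=E^{cu}\cap T_p\Sigma .$$

They are continuous on $\Sigma\cap\Psi$ and invariant under $T$.

## III. ENERGETICS OF THE MAXIMA

### A. The largest value of energy and Casimir

**Lemma 1.** *On $\Psi\setminus\{O\}$ we have $G<b^2=G(O)$.*

*Proof.* We first recall a classical bound. The function $g=y^2+(z-\rho)^2$ satisfies $\dot g+2g\le\beta^2\rho^2/(2(\beta-1))$. Hence $g\le\beta^2\rho^2/(4(\beta-1))<29^2$ on $\Psi$, and so $z-28<29$.

Fix $p=(x,y,z)\in\Psi$. For any polynomial $g$ put $\langle g\rangle=\int_{-\infty}^0e^{\beta t}g(\varphi_tp)\,dt$, so that $g(p)=\langle\dot g+\beta g\rangle$. Let $U=\langle x^2\rangle$, $Y=\langle y^2\rangle$ and $V=G_1(p)-38^2$. Then

$$z=\langle xy\rangle,\qquad x^2-20z=-\tfrac{52}3U,\qquad V=\tfrac23Y-\tfrac{52}3U-\beta\langle z^2\rangle,$$

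$$10Y=xy+\tfrac{25}3z+\langle(z-28)x^2\rangle.\tag{8}$$

Suppose that $V\ge0$ and $p\ne O$. Then $Y>0$ and $U\le Y/26$. The Cauchy–Schwarz inequality gives $z<Y/5$, and therefore $x^2\le20z<4Y$. Also

$$x^2+y^2=V+76z-z^2<16Y .$$

It follows that $x^2y^2\le48Y^2$, so $xy<7Y$. Now (8) gives

$$10Y<\left(7+\tfrac53+\tfrac{29}{26}\right)Y<10Y,$$

a contradiction. Thus $V<0$ for $p\ne O$. Finally, $G_a-b^2=V+(a-1)(x^2-20z)\le V$. ∎

### B. Shells and invariant directions

**Lemma 2.** *There is $c_0<b^2$ such that $dG(e^s)\ne0$ at every point of the top shell $\Sigma\cap\Psi\cap\{G>c_0\}$. This shell has positive probability.*

*Proof.* A typical orbit makes excursions above any level sufficiently close to $b^2$, which gives the second statement. By Lemma 1, the top shell shrinks to $O$ as $c_0\uparrow b^2$. It remains to analyse the maxima near $O$.

The eigenvalues at $O$ are $\lambda_{1,2}=(-11\pm\sqrt{1201})/2$ and $\lambda_3=-\beta$. Separating rational and irrational parts shows that there are no resonances. Sternberg's theorem [18] provides smooth coordinates on a small cube in which $\dot\xi_i=\lambda_i\xi_i$. With $v_i=1+\lambda_i/10$, they can be normalized so that

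$$x=\xi_1+\xi_2+O(|\xi|^2),\qquad y=v_1\xi_1+v_2\xi_2+O(|\xi|^2),$$

$$z=\xi_3+\frac{v_1\xi_1^2}{2\lambda_1+\beta}+\frac{(v_1+v_2)\xi_1\xi_2}{\beta-11}+\frac{v_2\xi_2^2}{2\lambda_2+\beta}+O(|\xi|^3).$$

Thus $G=b^2-2b\xi_3+O(|\xi|^2)$. Since $v_1+v_2=0.9$ and $v_1v_2=-2.8$, the coefficient of $\xi_1\xi_2$ in $G$ is exactly

$$g_{12}=2a-5.6+0.216\,b=4.16\,a+0.448>0.\tag{9}$$

A point of $\Psi$ near $O$ either lies on the $\xi_1$-axis, or entered the cube at a point with $\xi_1$ small. In the second case $|\xi_3|$ was bounded below at the entry, by (P1). The ratio $|\xi_2|/|\xi_3|^{|\lambda_2|/\beta}$ is conserved, and $|\lambda_2|>8\beta$. In both cases, then, $\xi_2=O(\xi_3^8)$.

At a maximum we have $0=\dot G=2b\beta\xi_3+O(|\xi|^2)$. Hence $\xi_2,\xi_3=O(\xi_1^2)$, and in particular $\xi_1\ne0$.

Let $(e_1,1,e_3)$ span $E^s$ at this maximum. The orbit leaves the cube after a time $t=\lambda_1^{-1}\log(1/|\xi_1|)+O(1)$. At that moment $E^s$ is spanned by

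$$\left(e_1e^{(\lambda_1-\lambda_2)t},\ 1,\ e_3e^{(-\beta-\lambda_2)t}\right).$$

This vector is bounded, because $E^s$ is continuous and the cube is small. Both exponents exceed $\lambda_1$, so $e_1,e_3=o(\xi_1)$. Therefore

$$dG(e_1,1,e_3)=g_{12}\xi_1+o(\xi_1)\ne0 .$$

As $dG(X)=0$ on $\Sigma$, this means that $dG(e^s)\neq0$. ∎

**Lemma 3.** *Almost surely $dG(e^u)\ne0$. In particular, the law of $M_0$ is absolutely continuous.*

*Proof.* Suppose that $dG(e^u)=0$ on a set of positive probability. The unstable curves are analytic and carry absolutely continuous conditional measures. So for almost every $p$ in this set, $G$ is constant on the unstable curve near $p$. This means that $\Gamma_c$, with $c=G(p)\in(0,b^2)$, lies in $\Psi$ near $p$.

Each $\Gamma_c$ is null by (P4), and $G$ has only countably many critical values along the unstable manifold $W^u(O)$. We may thus assume that $\Gamma_c$ misses $W^u(O)$. We claim that then all of $\Gamma_c$ lies in $\Psi$.

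Let $\gamma\subset\Gamma_c\cap\Psi$ be a compact arc starting at $p$. All backward orbits from $\gamma$ cross the interior of $N$ transversally and infinitely often. By compactness, the flow carries $\gamma$ back to analytic paths $\gamma_n\subset N$, for $n\ge n_0$, with $R\gamma_{n+1}=\gamma_n$. The map $f^{n-n_0}$ is continuous and monotone on the interval $u(\gamma_n)$, so the length of this interval tends to zero.

Let $W_n$ be the local unstable curve through the initial point of $\gamma_n$. By recurrence, there are infinitely many $n$ for which $W_n$ extends a fixed distance to both sides of that point. For a large such $n$, the interval $u(\gamma_n)$ lies in the interior of $u(W_n)$.

Take a point of $\gamma_n$ and the point of $W_n$ with the same value of $u$. For each $i\ge1$, the sets $R^{-i}\gamma_n$ and $R^{-i}W_n$ are connected and intersect, so they lie over the same branch of $f$. By induction, the $i$-th preimages of our two points lie on a common stable leaf. Uniform contraction forces the two points to coincide.

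Hence $\gamma_n$ lies in the interior of the analytic arc $W_n\subset\Psi$, and so does a short analytic continuation of $\gamma_n$. Flowing forward, we find that $\Gamma_c$ stays in $\Psi$ beyond the end of $\gamma$. Since $\Psi$ is closed, the claim follows.

Now choose $\gamma$ to run from $p$ to $Sp$. The label is constant along each $\gamma_n$. The past labels of $p$ therefore agree, from some point on, with a shift of their mirror image, and so they are eventually periodic. This has probability zero for an ergodic process of positive entropy, a contradiction.

The last statement of the lemma follows from the first and (P3). ∎

Define

$$Z=\{p\in\Sigma\cap\Psi:\ dG(e^s)\ne0,\ dG(e^u)\ne0\},\qquad \eta_0=\mathbb P(Z).\tag{10}$$

Lemmas 2 and 3 show that $\eta_0>0$ for every $a\ge1$.

### C. Independence of successive maxima

More can be proved by letting $a$ vary. The idea is that a functional relation between two maxima would identify two elliptic curves.

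**Lemma 4.** *There is a countable set $\mathcal E$ such that, for $a\notin\mathcal E$, almost surely $dM_0\wedge dM_j\ne0$ for every $j\ge1$. For these $a$ we have $\eta_0=1$.*

*Proof.* Consider the triples $(a,p,t)$, with $t>0$, for which $p$ and $\tilde p=\varphi_tp$ are nondegenerate maxima of $G_a$. They form an analytic manifold. Cover it by countably many connected product charts $(a,\zeta)$, where $\zeta$ labels the orbits through a small transverse disc. Let $M(a,\zeta)$ and $\tilde M(a,\zeta)$ be the two maximum values.

We shall show that $d_\zeta M\wedge d_\zeta\tilde M$ does not vanish identically on any chart. It can then vanish identically in $\zeta$ only for countably many $a$. For every other $a$, its zeros lie on countably many curves, which are null by (P4).

Suppose that it does vanish identically. After shrinking the chart, $\tilde M=F(a,M)$, with $F$ analytic and $F_M\ne0$.

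*Step 1: differentiation in $a$.* Along a fixed orbit, the derivatives of a nondegenerate maximum value are

$$k:=\partial_aM=x^2+2\sigma w,\qquad q:=\partial_a^2M=2\sigma^2-\frac{4\sigma^2(\beta z-x^2)^2}{\ddot G},\tag{11}$$

evaluated at $p$. Tildes denote the same quantities at $\tilde p$. Then

$$\tilde k=F_Mk+F_a,\qquad \tilde q=F_Mq+F_{MM}k^2+2F_{aM}k+F_{aa}.\tag{12}$$

Fix $a$ and a level $M=c$, and put $\tilde c=F(a,c)$. As $p$ moves along an arc of $\Gamma_c$, the coefficients in (12) are constant. As fields of functions on this arc, therefore,

$$\mathbb C(k,q)=\mathbb C(\tilde k,\tilde q).\tag{13}$$

*Step 2: the field of a level curve.* On $\Gamma_c$, equations (3) and (4) give

$$a(\sigma-1)x^2=\beta bw-(\beta-1)w^2-c,\qquad(\sigma-1)y^2=\sigma c-\beta bw-(\sigma-\beta)w^2.\tag{14}$$

Thus $(xy)^2=Q_c(w)$ is a quartic and $k$ is a quadratic in $w$. Their leading coefficients do not depend on $c$. Neither do the mean $\bar w$ of the roots of $Q_c$ and the vertex $w_0$ of $k$, and

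$$\bar w=\frac{\beta b}4\left(\frac1{\beta-1}-\frac1{\sigma-\beta}\right)<\frac{\beta b+2a\sigma(\sigma-1)}{2(\beta-1)}=w_0.\tag{15}$$

The discriminants of the two quadratics in (14) are nonconstant in $c$, and the quadratics share a root only if $c=0$ or $c=b^2$. Excluding finitely many $c$, we may therefore assume that $Q_c$ and $Q_{\tilde c}$ have simple roots.

Let $\mathcal K=\mathbb C(w,xy)=\mathbb C(w,\sqrt{Q_c})$. A polynomial in $w$ that is a square in $\mathcal K$ is either a square, or $Q_c$ times a square, in $\mathbb C[w]$.

By (5) and (11), $\mathcal K=\mathbb C(w,q)$, so $\mathcal K$ has degree at most two over $\mathbb C(k,q)$. If the degree were two, an automorphism of $\mathcal K$ would send $w$ to $2w_0-w$. Then $Q_c(2w_0-w)$ would be a square in $\mathcal K$, hence proportional to $Q_c(w)$. This contradicts (15). So $\mathcal K=\mathbb C(k,q)$.

The same argument applies at $\tilde p$. By (13), both $\tilde w$ and $\tilde x\tilde y$ belong to $\mathcal K$.

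*Step 3: comparison of the two points.* The first relation in (12) has the form

$$(\tilde w-w_0)^2=\tau^2(w-w_0)^2+\tau',$$

with constants $\tau\ne0$ and $\tau'$. The right side is a square in $\mathcal K$, so $\tau'=0$. For a suitable sign of $\tau$ we get $\tilde w-w_0=\tau(w-w_0)$.

Next, $Q_{\tilde c}(\tilde w)=(\tilde x\tilde y)^2$ is a square in $\mathcal K$, and it is a quartic in $w$ with simple roots. It is therefore proportional to $Q_c(w)$. Comparing mean roots and using (15) gives $\tau=1$. Comparing leading and constant coefficients then gives $\tilde c=c$.

By continuity $F(a,c)\equiv c$, so $\tilde q=q$. Equations (14), (5) and (11) now show that $w$, $x^2$, $y^2$ and $xy$ agree at $p$ and $\tilde p$. On an open part of $\Sigma$, the map $p\mapsto\tilde p$ is thus the identity or $S$. Both preserve the flux of $X$ through $\Sigma$, whereas flowing for time $t>0$ multiplies the flux element by $e^{-\kappa t}$. This contradiction proves the first assertion.

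Finally, suppose that $a\notin\mathcal E$ and that $dG(e^s)=0$ on a set of positive probability. By recurrence there is $j\ge1$ such that, with positive probability, $dM_0$ and $dM_j$ both annihilate $e^s$. This contradicts the first assertion. Together with Lemma 3, it gives $\eta_0=1$. ∎

## IV. ENERGETICS AND THE LIMITS OF PREDICTABILITY

### A. Long-term predictions from one maximum

A forecaster observes the shell index $\lfloor M_0/\varepsilon\rfloor$, or the exact value $M_0$ if $\varepsilon=0$. A *forecast* is any Borel rule that assigns to the observation a list of words of length $n$. It fails if $\omega_n$ is not on the list. Let $L_n(\varepsilon,\eta)$ be the least $L$ such that some forecast, with lists of at most $L$ words, fails with probability at most $\eta$.

**Theorem 1.** *Let $a\ge1$, which includes the Casimir and the energy, and let $0<\eta<\eta_0$. Then, as $n\to\infty$,*

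$$\log L_n(\varepsilon,\eta)=nh-(3-D)\min\{nh,\log(1/\varepsilon)\}+o(n),\tag{16}$$

*uniformly in $\varepsilon\in[0,1]$. Formula (16) holds for every $\eta\in(0,1)$ if $\mathbb P$ is conditioned on the top shell of Lemma 2. For all but countably many $a$, it holds for every $\eta\in(0,1)$ without conditioning.*

*Proof.* Put $r=e^{-nh}$ and $\ell=\max(r,\varepsilon)$. Since $3-D=1-d$, we must show that $L_n=e^{o(n)}\ell^{1-d}/r$. Fix a small $\delta>0$. The sign $\lesssim$ denotes an inequality up to a constant independent of $n$, $\varepsilon$ and the point.

Almost all of $\Sigma$ is covered by countably many small discs, each carried diffeomorphically to its next crossing of $N$. On each disc we regard $u$ as a $C^1$ function. Call a compact subset $K$ of a disc *regular* if, for all $p\in K$, $0<s\le1$ and $n\ge1$,

$$s^{1+d+\delta}\lesssim\mathbb P(B(p,s))\lesssim s^{1+d-\delta},\qquad re^{-n\delta}\lesssim|I_n(p)|\lesssim re^{n\delta}.\tag{17}$$

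By (6) and (7), finite unions of regular sets exhaust any Borel set up to arbitrarily small probability.

*Upper bound.* Choose finitely many regular sets whose union has probability greater than $1-\eta/2$. By (17), they can be covered by $\lesssim\ell^{-1-d-\delta}$ pieces, each the intersection of a regular set with a ball of radius $\ell$. On each piece, $u$ and $M_0$ vary by $\lesssim\ell$. By (17) again, the number of words occurring on a piece is $\lesssim e^{n\delta}\ell/r$.

For real $c$, let $\mathcal L(c)$ be the set of words occurring on those pieces whose range of $M_0$ comes within $\ell$ of $c$. Then

$$\int\#\mathcal L(c)\,dc\ \lesssim\ \ell\cdot\ell^{-1-d-\delta}\cdot\frac{e^{n\delta}\ell}{r}\ \le\ e^{n\delta(1+h)}\frac{\ell^{1-d}}r=:W.$$

The set of $c$ with $\#\mathcal L(c)>nW$ has length $\lesssim1/n$. By Lemma 3, the probability that $M_0$ falls in this set tends to zero, uniformly in $\varepsilon$.

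For $\varepsilon=0$, issue the list $\mathcal L(M_0)$. For $\varepsilon>0$, list the words that occur on the regular sets within the observed shell. This is a subset of $\mathcal L(M_0)$, because $\varepsilon\le\ell$. Discard any list longer than $nW$. For large $n$ the failure probability is below $\eta$. Hence $L_n\le nW$, whatever the fixed value of $\eta>0$.

*Lower bound.* Choose finitely many regular sets $K\subset Z$ whose union has probability greater than $\eta$. By (10) and (P3), we can arrange two further properties for each $K$. First, $(u,M_0)$ is a bi-Lipschitz chart on a disc containing $K$. Second, $K$ lies in a box along whose arcs the derivatives of $u$ and $M_0$ are bounded away from zero.

Let $\varepsilon>0$, and put $r'=re^{n\delta}$ and $\ell'=\max(r',\varepsilon)$. Let $K'$ be the set of points of $K$ with a given word and a given shell, and take $p\in K'$. By the first property, $K'\subset B(p,c_1\ell')$ for a constant $c_1$.

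By the second property, an arc of the box meets $K'$ in length $\lesssim\min(r',\varepsilon)$. If it meets $K'$ at all, it meets $B(p,2c_1\ell')$ in length $\gtrsim\ell'$. The conditional densities are bounded above and below, so integration over the arcs gives

$$\mathbb P(K')\lesssim\frac{\min(r',\varepsilon)}{\ell'}\,\mathbb P\big(B(p,2c_1\ell')\big)\lesssim e^{n\delta(2+h)}\,\varepsilon\,r\,\ell^{d-1}.\tag{18}$$

In the last step we used (17) and the identity $\min(r,\varepsilon)=\varepsilon r/\ell$.

There are $\lesssim1/\varepsilon$ shells. For a forecast with lists of at most $L$ words, the probability of lying in the chosen sets and succeeding is therefore

$$\lesssim L\,e^{n\delta(2+h)}\,r\,\ell^{d-1}.\tag{19}$$

For $\varepsilon\le r$ this bound does not depend on $\varepsilon$. It also holds for $\varepsilon=0$. Indeed, a forecast is then a Borel function of $M_0$ with finitely many values, and so it is a limit in probability of forecasts based on narrower and narrower shells.

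If the forecast fails with probability at most $\eta$, the probability estimated in (19) is bounded below by a positive constant. Hence

$$L_n\gtrsim e^{-n\delta(2+h)}\,\ell^{1-d}/r .$$

Letting $\delta\to0$ in the two bounds proves (16).

If $\mathbb P$ is conditioned on a subset of $Z$ of positive probability, the sets $K$ can be chosen to exhaust that subset. Both bounds then hold for every $\eta\in(0,1)$. The last two assertions now follow from Lemmas 2–4. ∎

Formula (16) has two regimes. Narrowing the shells improves the exponent until their width reaches $e^{-nh}$. Beyond that point nothing is gained on the exponential scale, and

$$L_n(0,\eta)=e^{(D-2)hn+o(n)}.\tag{20}$$

The result can also be stated for regime durations, as in Ref. [6]. Let $\bar n$ be the mean number of turns per regime. By the ergodic theorem, the next $j$ regimes occupy $\bar nj+o(j)$ turns with probability tending to one. Their durations determine the labels up to the choice of the first lobe. Hence (16) holds for forecasts of $j$ successive durations, with $n$ replaced by $\bar nj$.

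### B. Several maxima and skeletal dynamics

**Theorem 2.** *Let $a\ge1$.*

*(i) For every $\eta>0$ there are integers $j$ and $m$ such that a Borel function of $M_0,\dots,M_j$ and $\omega_m$ gives the entire infinite sequence of future labels with probability at least $1-\eta$. For $a\notin\mathcal E$ one can take $j=1$.*

*(ii) From $M_0$ and $\omega_m$ alone, the probability of such a prediction being correct is at most $1-\eta_0$, whatever $m$ is.*

*(iii) No Borel function $F$ satisfies $M_1=F(M_0)$ almost surely. For $a\notin\mathcal E$, this equality has probability zero for every $F$.*

*Proof.* (i) We first show that for almost every $p$ there is $i$ with $dM_0\wedge dM_i\ne0$ at $p$. Otherwise the derivative of $T^i$ carries the line $\ker dG$ at $p$ to the line $\ker dG$ at $T^ip$, for every $i$. Such a sequence of lines either equals $e^s$ or approaches $e^u$, since the two transverse exponents have opposite signs. But almost every orbit returns infinitely often to a compact subset of $Z$, where $\ker dG$ stays away from both $e^s$ and $e^u$.

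By the inverse function theorem, there are then an integer $j$ and finitely many discs, of total probability greater than $1-\eta/2$, on each of which $(M_0,\dots,M_j)$ is injective. For $a\notin\mathcal E$, Lemma 4 allows $j=1$.

Within these discs the observed maxima leave a bounded number of candidate states, and hence of candidate infinite itineraries. Distinct candidates differ at some finite place. For $m$ large enough, they are all distinguished by their first $m$ labels, outside a set of probability $\eta/2$. We predict the candidate that agrees with $\omega_m$.

(ii) Running such a predictor over all possible $\omega_m$ gives a forecast from $M_0$ alone, with lists of at most $2^m$ words for every $n$. By (20), its failure probability cannot be less than $\eta_0$.

(iii) If $M_1=F(M_0)$ almost surely, then $M_i=F^i(M_0)$ almost surely for all $i$, by invariance of $\mathbb P$. Statement (i) would then contradict (ii).

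Now let $a\notin\mathcal E$, and suppose that the equality has probability $2\eta>0$. Substitute $F(M_0)$ for $M_1$ in the predictor of (i). The resulting predictor succeeds with probability at least $\eta$. This contradicts (ii), because $\eta_0=1$. ∎

## V. PERSPECTIVES AND LIMITATIONS

The laws obtained here are asymptotic. They give no effective bound on the term $o(n)$, and they neither certify nor contradict the accuracy of the ten numerical shells of Ref. [6] for a single transition.

We have not decided whether $a=1$ or $a=2$ belongs to $\mathcal E$, although we expect that $\mathcal E$ is empty. For the Casimir and the energy, (16) is therefore proved for all sufficiently small failure probabilities on the whole section, and for all failure probabilities on the top shell. Likewise, for these two functions we prove that finitely many maxima suffice in Theorem 2, rather than two.

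Lemmas 3 and 4 use the symmetric form of (2), so Kolmogorov-Lorenz systems with asymmetric forcing are not covered. The counting in Sec. IV A uses only (P2)–(P4) and transversality. It would apply to those systems once transversality is established.

## VI. CONCLUSIONS

The predictive power of energy shells in Lorenz-63 is governed by the dimension of the attractor. One maximum of the Casimir or of the energy lowers the growth rate of the possible futures from $h$ to exactly $(D-2)h$, and no refinement of the shells lowers it further. The skeletal cusp map is thus necessarily approximate. Finitely many exact maxima, together with finitely many observed turns, remove the remaining growth and predict all later regimes with arbitrarily high probability.
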